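# Isometric copies of $c_0$ in $\operatorname{SNA}(M)$: a six-point criterion and the countability of all counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dantas, Medina, Quilis and Roldán found infinite metric spaces $M$ for which the set $\operatorname{SNA}(M)$ of strongly norm-attaining Lipschitz functions contains no isometric copy of $c_0$. We characterize all such spaces by an inequality involving six points at a time, and show that four points do not suffice. We prove that every such space is countable, and that in the bounded case $\operatorname{SNA}(M)$ contains no isometric copy of any infinite-dimensional subspace of $c_0$. In contrast, the pointwise norm-attaining functions contain $c_0$ isometrically for every infinite $M$. This answers a question of Choi, Jung, Lee and Roldán.

## 1. Introduction

Let $(M,d)$ be a pointed metric space, not necessarily complete. Let $\operatorname{Lip}_0(M)$ be the space of real Lipschitz functions vanishing at the base point $0$, normed by the Lipschitz constant, and let $\mathcal F(M)$ be its canonical predual. We write

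- $f\in\operatorname{SNA}(M)$ if $\|f\|=|f(p)-f(q)|/d(p,q)$ for some $p\ne q$;
- $f\in\operatorname{PNA}(M)$ if $\|f\|=\sup_{q\ne p}|f(p)-f(q)|/d(p,q)$ for some $p$.

A set *contains* a normed space $X$ if it includes a linear subspace linearly **isometric** to $X$.

### Previous results

Avilés, Martínez-Cervantes, Rueda Zoca and Tradacete [1] proved that $\operatorname{SNA}(M)$ includes an isomorphic copy of $c_0$ for every infinite complete $M$. The main theorem of Dantas, Medina, Quilis and Roldán [4, Theorem 4.1] is that the isometric version fails for

$$M_0=\mathbb N,\qquad d(m,n)=1+\frac1{\max\{m,n\}}\quad(m\ne n).$$

They also gave a counterexample whose bounded subsets are finite [4, Theorem 4.4], and proved that every counterexample is uniformly discrete [4, Theorem 4.2].

Choi, Jung, Lee and Roldán [2] gave further sufficient conditions and counterexamples. They observed that if $\operatorname{SNA}(M)$ contains $c_0$, then $\mathcal F(M)$ contains $\ell_1$. Their main question is whether $\operatorname{PNA}(M)$ contains $c_0$ for every infinite $M$. They proved that $\operatorname{PNA}(N)$ does for some subset $N\subseteq M$.

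Ostrovska and Ostrovskii [8] proved that $\mathcal F(M)$ contains $\ell_1$ if and only if $M$ has a sequence of disjoint pairs of which, **for every $n$**, the first $n$ form a minimum-weight perfect matching of their $2n$ endpoints. In [9] they showed that the resulting copy of $\ell_1$ is 1-complemented. The functionals constructed there attain their norms on the pairs, so this matching condition also characterizes when $\operatorname{SNA}(M)$ contains $c_0$. We regard that characterization as known.

### New results

A *pair* is a set of two distinct points. For pairs $P_i=\{x_i,y_i\}$, define the *defect*

$$\operatorname{def}(P_1,\dots,P_k)=\sum_{i=1}^k d(x_i,y_i)-\min\sum_{i=1}^k d(p_i,q_i)\ \ge 0,$$

where the minimum is over all rearrangements $p_1,q_1,\dots,p_k,q_k$ of the list $x_1,y_1,\dots,x_k,y_k$.

A *comb* in $M$ is a sequence of distinct points $z_i$, together with real numbers $r_i$ and $t_1\le t_2\le\cdots$, such that

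$$d(z_i,z_j)\ge r_i+r_j+|t_i-t_j|\qquad(i\ne j),$$

with equality whenever $\{i,j\}=\{2n-1,2n\}$.

**Theorem 1.** *For every metric space $M$ the following are equivalent.*

- (a) *$\operatorname{SNA}(M)$ contains $c_0$.*
- (b) *There is a sequence of pairs with $\operatorname{def}(P_n,P_m,P_l)=0$ for all $n<m<l$.*
- (c) *There is a sequence of pairs with $\lim_m\limsup_l\operatorname{def}(P_n,P_m,P_l)=0$ for every $n$.*
- (d) *$M$ has a comb.*

*If $M$ is bounded, they are also equivalent to:*

- (e) *$\operatorname{SNA}(M)$ contains some infinite-dimensional subspace of $c_0$.*

*In* (b), *three pairs cannot be replaced by two. For* (e), *boundedness cannot be omitted.*

Thus the matching conditions of all orders in [8] reduce to a single one, of optimal order. Part (e) directly strengthens the main theorem of [4]: **$\operatorname{SNA}(M_0)$ contains no infinite-dimensional subspace of $c_0$**, and the same holds for every bounded counterexample.

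**Theorem 2.** *If $M$ is uncountable, then $\operatorname{SNA}(M)$ contains $c_0$, and $\mathcal F(M)$ contains a 1-complemented isometric copy of $\ell_1$. One cannot replace $c_0$ by $c_0(\omega_1)$, even for uniformly discrete spaces of cardinality continuum.*

The nonseparable theorem of [4] requires cluster points, and the copies of $\ell_1(\Gamma)$ in [6] are isomorphic ones. The content of Theorem 2 is the isometric statement for uniformly discrete spaces.

**Theorem 3.** *$\operatorname{PNA}(M)$ contains $c_0$ for every infinite metric space $M$.*

The proofs are self-contained, apart from the Erdős–Dushnik–Miller theorem [5]: *an uncountable graph has an infinite clique or an uncountable independent set.* Tent functions and the analysis of limiting distances along a sequence go back to [3] and are used in [1, 2, 4]. The numbers in a comb play the role of the dual variables in Edmonds' matching program, which was applied to free spaces in [7, 9].

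## 2. Combs

**Lemma 2.1.** *Let $\emptyset\ne Z\subseteq M$, $r:Z\to[0,\infty)$ and $t:Z\to\mathbb R$ satisfy $d(z,w)\ge r(z)+r(w)+|t(z)-t(w)|$ for $z\ne w$. Put $h_z(p)=(r(z)-d(p,z))^+$. Then $t$ has an extension $\tau:M\to\mathbb R$ with*

$$|\tau(p)-\tau(q)|+\sum_{z\in Z}|h_z(p)-h_z(q)|\le d(p,q)\qquad(p,q\in M).\tag{1}$$

*Proof.* Put $e_z(p)=(d(p,z)-r(z))^+$. The triangle inequality gives $e_z(p)+e_w(p)\ge|t(z)-t(w)|$. Hence $\tau=\inf_w(t(w)+e_w)$ is finite and 1-Lipschitz, and $|\tau-t(z)|\le e_z$ for every $z$. The open balls $B_z=\{h_z>0\}$ are disjoint, and $\tau=t(z)$ on $B_z\cup\{z\}$.

Inequality (1) is clear if $p,q$ lie in the same ball, or if both lie outside all the balls. If $p\in B_z$ and $q$ lies in no ball, its left side is at most
$$e_z(q)+h_z(p)=d(q,z)-d(p,z)\le d(p,q).$$
If $p\in B_z$ and $q\in B_w$ with $z\neq w$, its left side is at most $d(z,w)-d(p,z)-d(q,w)\le d(p,q)$. ∎

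Note that $h_z(z)=r(z)$, and $h_z(w)=0$ for $w\in Z\setminus\{z\}$.

**Proposition 2.2.** *If $(z_i)$ is a comb, there are $f_n\in\operatorname{Lip}_0(M)$ with*

$$f_n(z_{2n})-f_n(z_{2n-1})=d(z_{2n},z_{2n-1}),\qquad \sum_n|f_n(p)-f_n(q)|\le d(p,q)\quad(p,q\in M).\tag{2}$$

*Consequently $\operatorname{SNA}(M)$ contains $c_0$, and $\mathcal F(M)$ contains a 1-complemented isometric copy of $\ell_1$.*

*Proof.* We first make all $r_i$ nonnegative. Suppose $\{i,j\}=\{2n-1,2n\}$ and $r_i=-a<0$. Put $\Delta=|t_i-t_j|$, so that $d(z_i,z_j)=r_j+\Delta-a$. For $k\notin\{i,j\}$,

$$d(z_i,z_k)-r_k\ge |t_i-t_k|-a,\qquad d(z_i,z_k)-r_k\ge |t_j-t_k|-(\Delta-a).\tag{3}$$

The second estimate comes from $d(z_i,z_k)\ge d(z_j,z_k)-d(z_i,z_j)$.

If $a\le\Delta$, replace $r_i$ by $0$ and move $t_i$ a distance $a$ towards $t_j$. Since $t_k$ was not strictly between $t_i$ and $t_j$, the new value of $|t_i-t_k|$ is one of the right sides in (3).

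If $a>\Delta$, replace $r_i$ by $0$, $t_i$ by $t_j$, and $r_j$ by the smaller positive number $d(z_i,z_j)$. Then the second estimate in (3) gives the required inequality for $z_i,z_k$.

In both cases we still have a comb. Do this for $i=1,2,\dots$ in turn. Each number changes at most twice, so the result is a comb with all $r_i\ge0$.

Now apply Lemma 2.1. Let $\pi_n$ be the nearest-point map of $\mathbb R$ onto $[t_{2n-1},t_{2n}]$. Let $f_n$ be
$$h_{z_{2n}}-h_{z_{2n-1}}+\pi_n\circ\tau$$
minus its value at $0$. The intervals do not overlap, so $\sum_n|\pi_n(s)-\pi_n(s')|\le|s-s'|$. Together with (1) and the equalities in the comb, this gives (2).

By (2), $f_m(z_{2n})=f_m(z_{2n-1})$ for $m\ne n$. Thus, for $a\in c_0$, the function $\sum a_nf_n$ has norm at most $\|a\|_\infty$ and has slope $a_n$ on the $n$th pair. It therefore strongly attains the norm $\|a\|_\infty$.

Likewise, $(f_n)$ induces a contraction $\mathcal F(M)\to\ell_1$ sending the unit vector $(\delta_{z_{2n}}-\delta_{z_{2n-1}})/d(z_{2n},z_{2n-1})$ to the $n$th basis vector. This proves the last assertion. ∎

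We need two ways of producing combs. A *weight* is any real function $r$ on a subset of $M$. We write

$$\rho(z,w)=\rho_r(z,w)=d(z,w)-r(z)-r(w)\qquad(z\ne w).$$

The defect of a family of disjoint pairs is unchanged when $d$ is replaced by $\rho$.

**Lemma 2.3.** *Let $\{x_n,y_n\}$, $n\in\mathbb N$, be disjoint pairs with union $Z$. Suppose that a weight on $Z$ satisfies $\rho(x_n,y_n)\le0$ for all $n$, and*
$$\liminf_m\rho(z,x_m)\ge0,\qquad\liminf_m\rho(z,y_m)\ge0\qquad(z\in Z).$$
*Then $M$ has a comb.*

*Proof.* If $\rho\ge0$ on all pairs from some cofinite subset of $Z$, then the given pairs inside that subset form a comb with $t=0$.

Otherwise every cofinite subset contains a pair with $\rho<0$. We can then choose disjoint pairs $Q_n\subseteq Z$ recursively, with $\rho(Q_n)=-2\delta_n<0$ and
$$\rho(z,w)\ge-\delta_k\qquad(z\in Q_k,\ w\in Q_n,\ k<n).$$
Indeed, at each stage the last requirement excludes only finitely many points $w$. The pairs $Q_n$, with weight $r-\delta_n$ on $Q_n$ and $t=0$, form a comb. ∎

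**Lemma 2.4.** *Let $P_n=\{x_n,y_n\}$, $n\in\mathbb N$, be disjoint pairs, let $\alpha,\beta$ be real functions on their union, and put $u=\beta-\alpha$. Suppose that*

- *$d(z,w)\ge\alpha(z)+\beta(w)$ whenever $z\in P_n$, $w\in P_m$ and $n<m$;*
- *$s_n:=d(x_n,y_n)-\alpha(x_n)-\beta(y_n)\ge0$;*
- *$u(x_n)\le u(y_n)$ and $u(y_n)+s_n+s_{n+1}\le u(x_{n+1})$.*

*Then $M$ has a comb.*

*Proof.* Let $\sigma_n=s_1+\dots+s_n$ and $\sigma_0=0$. On $P_n$ put
$$\alpha'=\alpha+\sigma_n,\quad\beta'=\beta-\sigma_{n-1},\quad r=\tfrac12(\alpha'+\beta'),\quad t=\tfrac12(\beta'-\alpha').$$
By the third hypothesis, $t$ is nondecreasing along $x_1,y_1,x_2,y_2,\dots$. If $z$ precedes $w$, then
$$r(z)+r(w)+|t(z)-t(w)|=\alpha'(z)+\beta'(w).$$
This equals $d(z,w)$ when $(z,w)=(x_n,y_n)$. Otherwise it is at most $\alpha(z)+\beta(w)\le d(z,w)$. ∎

## 3. Sequences in a space without combs

The first lemma says that every infinite subset of such a space has a sequence resembling $M_0$.

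**Lemma 3.1.** *Suppose $M$ has no comb. Every sequence of distinct points has a subsequence $(z_n)$ carrying a weight $r$ such that $r(z_n)-d(0,z_n)$ is bounded and*

$$\rho(z_n,z_m)>0\quad(n\ne m),\qquad\lim_m\rho(z_n,z_m)=0\quad(n\in\mathbb N).$$

*Proof.* Put $\beta=d(0,\cdot)$. Since $|d(z_n,z_m)-\beta(z_m)|\le\beta(z_n)$, we may pass to a subsequence for which

- $a_n=\lim_m\big(d(z_n,z_m)-\beta(z_m)\big)$ exists for each $n$;
- $|d(z_n,z_m)-\beta(z_m)-a_n|\le1$ for $n<m$;
- $\beta(z_n)-a_n\to L\in[0,\infty]$.

If $L=\infty$, we may assume that $\beta(z_n)-a_n$ increases by at least $4$ at each step. Lemma 2.4 then applies to $x_n=z_{2n-1}$, $y_n=z_{2n}$ and $\alpha(z_n)=a_n-1$, because $0\le s_n\le2$. This is impossible, so $L<\infty$.

Put $r(z_n)=a_n+L/2$. Then $r(z_n)-\beta(z_n)\to-L/2$, and $\lim_m\rho(z_n,z_m)=0$ for each $n$. By Lemma 2.3, a maximal disjoint family of pairs with $\rho\le0$ is finite. Delete its points. ∎

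Call a sequence of disjoint ordered pairs $(x_n,y_n)$ *regular* for a weight $r$ if the limits

$$A_n=\lim_m\rho(x_n,x_m),\quad B_n=\lim_m\rho(y_n,y_m),\quad C_n=\lim_m\rho(x_n,y_m),\quad D_n=\lim_m\rho(y_n,x_m)$$

exist and are finite, and the sequences $A_n,B_n,C_n,D_n$ and $E_n=\rho(x_n,y_n)$ have finite limits $A,B,C,D,E$. In a bounded space, every sequence of disjoint pairs has a subsequence that is regular for $r=0$.

**Lemma 3.2.** *If $M$ has no comb, every regular sequence with $2E<A+B$ satisfies $C=D\le E$.*

*Proof.* Interchanging the $x$'s and $y$'s if necessary, assume $C\le D$. Adding constants $a$ and $b$ to the weights of the $x$'s and $y$'s subtracts $2a$ from $A$, $2b$ from $B$, and $a+b$ from $C,D,E$.

If $E<C$, we can thereby arrange that $E<0$ and $A,B,C,D>0$. After finitely many pairs are deleted, Lemma 2.3 gives a comb. Hence $C\le E$.

Suppose $C<D$. Since $2C<A+B$, we can arrange that $C=0$ and $A,B,D>\kappa$ for some $\kappa>0$. Put $\delta_n=2^{-n-2}\kappa$. Pass to a subsequence such that, for $n<m$,

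$$|\rho(x_n,y_m)|\le\delta_n,\qquad \rho(x_n,x_m),\ \rho(y_n,y_m),\ \rho(y_n,x_m)\ge\kappa.$$

Replace the $n$th pair by $(x_{2n-1},y_{2n})$. These inequalities persist, and the first now holds also for $n=m$. Put $u_n=4\sum_{k<n}\delta_k\in[0,\kappa]$ and

$$\alpha(x_n)=r(x_n)-\delta_n,\quad\beta(x_n)=\alpha(x_n)+u_n,\quad\beta(y_n)=r(y_n),\quad\alpha(y_n)=r(y_n)-u_n.$$

Then $\alpha\le r$, $\beta\le r+\kappa$, and $\alpha(x_n)+\beta(y_m)\le d(x_n,y_m)$ for $n\le m$. This gives the first two hypotheses of Lemma 2.4. Also $s_n\le2\delta_n$, so $s_n+s_{n+1}\le4\delta_n=u_{n+1}-u_n$. Lemma 2.4 gives a comb, a contradiction. ∎

## 4. Proof of Theorem 1

The implication (d)⇒(a) is Proposition 2.2. The implications (b)⇒(c) and (a)⇒(e) are trivial.

### From functions to pairs

The following is a quantitative form of an argument in [8].

**Lemma 4.1.** *Let $P_i=\{x_i,y_i\}$ be pairs, and suppose $f_i(x_i)-f_i(y_i)=d(x_i,y_i)=:d_i$ for $i=1,2,3$. If $\|\pm f_1\pm f_2\pm f_3\|\le1+\delta$ for all choices of signs, then*
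$$\operatorname{def}(P_1,P_2,P_3)\le2\delta(d_1+d_2+d_3).$$

*Proof.* The hypothesis gives $\sum_{j\ne i}|f_j(x_i)-f_j(y_i)|\le\delta d_i$. Take a cheapest matching of the six labelled points, and let $c$ be its cost. A union of two perfect matchings is bipartite. We can therefore give the labels signs so that every edge of either matching joins opposite signs.

Let $s_i$ be the sign of $x_i$, and put $f=\sum s_if_i$. Group the signed sum of the six values of $f$ according to each matching in turn. This gives
$$(1-\delta)\sum d_i\le\sum s_i\big(f(x_i)-f(y_i)\big)\le(1+\delta)c.$$
Since $c\le\sum d_i$, the lemma follows. ∎

Applied to the unit vector basis of $c_0$, with $\delta=0$, the lemma proves (a)⇒(b).

Now let $M$ be bounded, and let $X\subseteq c_0$ be as in (e). Choose unit vectors $f_n\in X$ whose first $n$ coordinates vanish. For $g\in c_0$ we have $\lim_l\|g\pm f_l\|=\max\{\|g\|,1\}$. Hence
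$$\lim_m\lim_l\|\pm f_n\pm f_m\pm f_l\|=1.$$
Regard $f_n$ as an element of $\operatorname{SNA}(M)$, attaining its norm on a pair $P_n$. Since $M$ is bounded, Lemma 4.1 gives (c).

### Proof of (c)⇒(d)

Suppose that $(P_n)$ satisfies (c) and that $M$ has no comb. Condition (c) passes to subsequences. It also implies $\lim_m\operatorname{def}(P_n,P_m)=0$, because adding a pair cannot decrease the defect. After passing to a subsequence, either all the pairs share a point or they are disjoint.

Suppose first that $P_n=\{o,y_n\}$. Then
$$0\le d(o,y_n)+d(o,y_m)-d(y_n,y_m)\le\operatorname{def}(P_n,P_m)\xrightarrow[m\to\infty]{}0.$$
In particular no $y_n$ is repeated infinitely often, so we may assume that the $y_n$ are distinct. Lemma 2.3 applies to the pairs $\{y_{2n-1},y_{2n}\}$ with $r=d(o,\cdot)$, a contradiction.

So the pairs $P_n=\{x_n,y_n\}$ are disjoint. Apply Lemma 3.1 to $(x_n)$ and then to $(y_n)$. On a subsequence we obtain a weight $r$ such that $A_n=B_n=0$ and $r-d(0,\cdot)$ is bounded. Since
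$$-2d(0,z)\le d(z,w)-d(0,z)-d(0,w)\le0,$$
the function $\rho$ is bounded above, and each $\rho(z,\cdot)$ is bounded. We may therefore assume that $C_n,D_n$ exist, and that $C,D,E$ exist in $[-\infty,\infty)$.

If $E=-\infty$, Lemma 2.3 applies with the weight $r+E_n/2$ on $P_n$. So $E$ is finite. Compare $P_n,P_m$ with the two other matchings of their endpoints, and let $m\to\infty$. This gives

$$E_n+E\le0,\qquad E_n+E\le C_n+D_n.\tag{4}$$

Thus $E\le0$ and $2E\le C+D$. In particular $C$ and $D$ are finite, and the sequence is regular.

**Case $E<0$.** Lemma 3.2 gives $C=D\le E$, so $C=D=E$. Put
$$r'(x_n)=r(x_n)+C_n-E/2,\qquad r'(y_n)=r(y_n)+D_n-E/2,$$
and write $\rho'=\rho_{r'}$. By (4), $\rho'(x_n,y_n)\le0$. As $m\to\infty$,
$$\rho'(x_n,y_m)\to0,\quad\rho'(y_n,x_m)\to0,\quad\rho'(x_n,x_m)\to-C_n,\quad\rho'(y_n,y_m)\to-D_n.$$
The last two limits are positive for large $n$. Lemma 2.3 gives a comb, a contradiction.

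**Case $E=0$.** Compare $P_n,P_m,P_l$ with the matching
$$\{x_n,y_m\},\quad\{y_n,y_l\},\quad\{x_m,x_l\}.$$
Letting $l\to\infty$ and then $m\to\infty$ in (c) gives $E_n\le C_n$. Symmetrically, $E_n\le D_n$. Together with (4), this yields
$$E_n\le\min\{0,C_n\}+\min\{0,D_n\}.$$
Both minima tend to $0$, since $E_n\to0$. Put
$$r'(x_n)=r(x_n)+\min\{0,C_n\},\qquad r'(y_n)=r(y_n)+\min\{0,D_n\}.$$
Then $\rho'(x_n,y_n)\le0$. As $m\to\infty$,
$$\rho'(x_n,x_m)\to-\min\{0,C_n\}\ge0,\qquad\rho'(x_n,y_m)\to C_n-\min\{0,C_n\}\ge0,$$
and likewise for $y_n$. Lemma 2.3 again gives a comb. This contradiction completes the proof of the equivalences.

### Two pairs do not suffice

Let $M$ consist of distinct points $x_n,y_n$, $n\in\mathbb N$. On distinct points put $d=4+\rho$, where $\rho$ is symmetric and

$$\rho(x_n,x_m)=\rho(y_n,y_m)=\frac1m,\quad\rho(y_n,x_m)=1\quad(n<m),\qquad\rho(x_n,y_m)=\frac1m-\frac1n\quad(n\le m).$$

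All nonzero distances lie in $[3,5]$, so $d$ is a metric. We compute costs using $\rho$. For $n<m$, the pairs $\{x_n,y_n\},\{x_m,y_m\}$ cost $0$, while the two other matchings cost $2/m$ and $1+1/m-1/n$. So any two of these pairs have defect zero.

Suppose (a) held. Then $M$ would have a comb. By Proposition 2.2 and Lemma 4.1, there would be disjoint pairs $Q_k$, any three of which have defect zero. The indices occurring in $Q_k$ tend to infinity. We may assume that all $Q_k$ have the same one of the following forms.

- *Two $x$'s, or two $y$'s.* The cost of $Q_1,Q_k$ is at least $\rho(Q_1)>0$, while the other matchings have costs tending to $0$.
- *$\{y_i,x_j\}$ with $i<j$.* Two such pairs cost $2$, while matching the $x$'s together and the $y$'s together costs at most $1$.
- *$\{x_i,y_j\}$ with $i\le j$.* Fix $Q_1=\{x_i,y_j\}$, and write $Q_k=\{x',y'\}$ and $Q_{k+1}=\{x'',y''\}$. Their total cost tends to $1/j-1/i$. The cost of $\{x_i,y'\},\{y_j,y''\},\{x',x''\}$ tends to the smaller number $-1/i$.

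Each case is contradictory, so (a) fails.

### Boundedness is needed for (e)

Let $M$ be the counterexample of [4, Theorem 4.4], whose bounded subsets are finite. Let $X$ be the closure in $\operatorname{Lip}_0(M)$ of the finitely supported functions. The difference quotients of a finitely supported function form a null family, indexed by the countable set of ordered pairs. The same is therefore true for every element of $X$. Hence $X$ is isometric to an infinite-dimensional subspace of $c_0$, and $X\subseteq\operatorname{SNA}(M)$. So (e) holds although (a) fails. ∎

## 5. Proof of Theorem 2

By Proposition 2.2, it suffices for the first assertion to find a comb. Suppose that $M$ is uncountable and has none. Passing to an uncountable ball, we may assume that $M$ is bounded. Regular sequences in this section are taken with $r=0$.

Call a set *large* if it is uncountable. Write $\operatorname{lo}(S,T)$ and $\operatorname{hi}(S,T)$ for the infimum and supremum of
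$$\{d(x,y):x\in S,\ y\in T,\ x\ne y\},$$
and put $\operatorname{osc}=\operatorname{hi}-\operatorname{lo}$. A couple $(S,T)$ of disjoint large sets is *attracting* if
$$2\operatorname{hi}(S,T)<\operatorname{lo}(S,S)+\operatorname{lo}(T,T).$$
This property passes to large subsets.

Steps 1 and 2 find large sets on which $d$ is almost constant. Steps 3–5 use them to show that $d$ splits exactly as a sum along some sequence, which produces a comb.

**Step 1.** *Every large $S$ has, for each $\delta>0$, a large subset $S'$ with $\operatorname{osc}(S',S')\le\delta$.*

Put $\eta=\delta/3$, and let $\lambda$ be the supremum of $\operatorname{lo}(S',S')$ over large $S'\subseteq S$. Shrinking $S$, assume that $\operatorname{lo}(S,S)\ge\lambda-\eta$. It suffices to find a large subset of diameter at most $\lambda+2\eta$. Suppose there is none.

Given a large $S'\subseteq S$, call $x\in S'$ *exceptional* if only countably many $w\in S'$ satisfy $d(x,w)>\lambda+2\eta$. There are only countably many exceptional points. Otherwise a recursion of length $\omega_1$ among them would give a large set of diameter at most $\lambda+2\eta$.

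Starting with $S_0=S$, we can therefore choose distinct non-exceptional $x_n,y_n\in S_{n-1}$ with $d(x_n,y_n)<\lambda+1/n$, and continue with the large set
$$S_n=\{w\in S_{n-1}\setminus\{x_n,y_n\}:d(x_n,w)>\lambda+2\eta\}.$$
A regular subsequence has $E\le\lambda$, $A,C\ge\lambda+2\eta$ and $B\ge\lambda-\eta$. Thus $2E<A+B$ and $C>E$, contrary to Lemma 3.2.

**Step 2.** *Let $S,T$ be disjoint large sets, and let $2c<\operatorname{lo}(S,S)+\operatorname{lo}(T,T)$. Suppose that uncountably many disjoint pairs $(x,y)\in S\times T$ satisfy $d(x,y)\le c$. Then for each $\delta>0$ there is an attracting couple $(S',T')$ with $S'\subseteq S$, $T'\subseteq T$ and $\operatorname{osc}(S',T')\le\delta$.*

Note that every attracting couple satisfies the hypothesis, with $c=\operatorname{hi}(S,T)$.

Let $e\le c$ be the infimum of the numbers $c'$ for which $S\times T$ has uncountably many disjoint pairs of length at most $c'$. Choose $\eta>0$ with
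$$3\eta\le\delta,\qquad2(e+2\eta)<\operatorname{lo}(S,S)+\operatorname{lo}(T,T).$$
A maximal disjoint family of pairs in $S\times T$ of length at most $e-\eta$ is countable. After deleting its points, we have $\operatorname{lo}(S,T)\ge e-\eta$.

Take an uncountable disjoint family of pairs in $S\times T$ of length at most $e+\eta$. Join $(x,y)$ and $(x',y')$ by an edge if
$$\max\{d(x,y'),d(x',y)\}>e+2\eta.$$
An infinite clique would give a regular sequence with $2E<A+B$ and $E\le e+\eta<\max\{C,D\}$, contrary to Lemma 3.2. By the Erdős–Dushnik–Miller theorem there is an uncountable independent set. Let $S'$ and $T'$ consist of its first and second coordinates. All distances between $S'$ and $T'$ lie in $[e-\eta,e+2\eta]$, as required.

**Ultrafilters.** We use only ultrafilters on $M$ whose members are all large. Every decreasing sequence of large sets is contained in such an ultrafilter. Put $d(x,U)=\lim_{w\to U}d(x,w)$.

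Call $(U,V)$ *sharp* if $\inf\{\operatorname{osc}(S,T):S\in U,\ T\in V\}=0$. In that case the intervals $[\operatorname{lo}(S,T),\operatorname{hi}(S,T)]$, for $S\in U$ and $T\in V$, have a unique common point $d(U,V)$. Moreover,
$$\lim_{x\to U}d(x,V)=d(U,V).$$

**Step 3.** *Let $(S_0,T_0)$ be attracting. There are large $S\subseteq S_0$ and $T\subseteq T_0$ such that*

$$d(x,y)+d(U,V)\ge d(x,V)+d(y,U)\tag{5}$$

*for all distinct $x\in S$, $y\in T$ and all sharp $(U,V)$ with $S\in U$, $T\in V$.*

*There is also a diagonal version: for some large $S\subseteq M$, inequality* (5) *holds for all distinct $x,y\in S$ and all sharp $(U,V)$ with $U=V\ni S$.*

We prove both statements together. In the diagonal case start with $S_0=T_0=M$, and keep $S_n=T_n$ throughout.

If the statement fails, then (5) fails inside every admissible couple of subsets. At each stage take such a failure and pass to sufficiently small members of $U$ and $V$. This gives distinct points $x_n\in S_{n-1}$, $y_n\in T_{n-1}$ and large sets $S_n\subseteq S_{n-1}$, $T_n\subseteq T_{n-1}$ avoiding them, such that $\operatorname{osc}(S_n,T_n)\le1/n$ and

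$$d(x_n,y_n)+\operatorname{hi}(S_n,T_n)\le p_n+q_n,\qquad p_n:=\operatorname{lo}(\{x_n\},T_n),\quad q_n:=\operatorname{lo}(\{y_n\},S_n).$$

The intervals $[\operatorname{lo}(S_n,T_n),\operatorname{hi}(S_n,T_n)]$ decrease to a point $e$. Both $p_n$ and $q_n$ lie in the $(n-1)$st interval, so they tend to $e$.

Write $e=a+b$. In the diagonal case take $a=b$. In the attracting case take $2a<\operatorname{lo}(S_0,S_0)$ and $2b<\operatorname{lo}(T_0,T_0)$. Put
$$r(x_n)=p_n-b,\qquad r(y_n)=q_n-a.$$
Then $r(x_n)\to a$, $r(y_n)\to b$ and $\rho(x_n,y_n)\le0$. Also
$$\liminf_m\rho(x_n,y_m)\ge p_n-(p_n-b)-b=0,$$
and similarly $\liminf_m\rho(y_n,x_m)\ge0$.

In the diagonal case the same computation applies to $\rho(x_n,x_m)$ and $\rho(y_n,y_m)$. In the attracting case these are positive for all sufficiently large $n\neq m$, by the choice of $a$ and $b$. In either case Lemma 2.3 gives a comb, a contradiction.

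**An elementary dichotomy.** A bounded real function $g$ on a large set $S$ is either constant off a countable set, or there are large $S^1,S^2\subseteq S$ with

$$\sup_{S^1}g<\inf_{S^2}g.\tag{6}$$

Indeed, put $a=\inf\{s:\{g<s\}\text{ is large}\}$ and $b=\sup\{s:\{g>s\}\text{ is large}\}$. Then $a\le g\le b$ off a countable set, and $a<b$ gives (6).

**Step 4.** *There is no attracting couple.*

Otherwise take $S,T$ from Step 3. Fix $y,y'\in T$, and let $g=d(\cdot,y)-d(\cdot,y')$ on $S$. Suppose (6) holds. Apply Step 2 alternately to $(S^1,T)$ and $(S^2,T)$, shrinking the sets each time and letting $\delta\to0$. We obtain ultrafilters $U_1\ni S^1$, $U_2\ni S^2$ and $V\ni T$ such that both $(U_i,V)$ are sharp.

Let $x\to U_2$ in (5) for $(U_1,V)$. For every $v\in T$ this gives
$$d(v,U_2)-d(v,U_1)\ge d(U_2,V)-d(U_1,V).$$
Interchanging the indices shows that equality holds. The left side is therefore independent of $v$. Hence $\lim_{U_1}g=\lim_{U_2}g$, contradicting (6).

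Thus each such $g$ is constant off a countable set. Choose distinct $y_n\in T$, and then distinct $x_n\in S$ outside the countably many exceptional sets. There are constants $c_m$ with
$$d(x_n,y_m)=d(x_n,y_1)+c_m\qquad(n,m\in\mathbb N).$$
For any three pairs $\{x_n,y_n\}$, all matchings of the $x$'s with the $y$'s have the same cost. Any other matching has an edge inside $S$ and an edge inside $T$. Since $(S,T)$ is attracting, replacing these by two edges between $S$ and $T$ lowers the cost. So condition (b) of Theorem 1 holds, and $M$ has a comb, a contradiction.

**Step 5.** *Construction of a comb.*

Take $S$ from the diagonal version of Step 3. We claim that, for $y,y'\in S$, the function $g=d(\cdot,y)-d(\cdot,y')$ is constant on $S$ off a countable set.

Otherwise take $S^1,S^2$ as in (6). Repeated use of Step 1 gives $U_i\ni S^i$ with $(U_i,U_i)$ sharp. Put
$$k_i=d(U_i,U_i),\qquad k=\lim_{x\to U_2}d(x,U_1).$$

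Suppose $2k<k_1+k_2$. Choose $c>k$ and shrink the sets $S^i\in U_i$ so that $2c<\operatorname{lo}(S^1,S^1)+\operatorname{lo}(S^2,S^2)$. Uncountably many $x\in S^2$ satisfy $d(x,U_1)<c$, and each of them is within distance $c$ of uncountably many points of $S^1$. A recursion gives uncountably many disjoint pairs in $S^1\times S^2$ of length at most $c$. Step 2 now contradicts Step 4.

Hence $2k\ge k_1+k_2$. Letting $x\to U_2$ in (5) for $(U_1,U_1)$ gives
$$d(v,U_2)-d(v,U_1)\ge k-k_1\ge\tfrac12(k_2-k_1)\qquad(v\in S).$$
The same argument with the indices interchanged shows that the left side equals $\frac12(k_2-k_1)$. Again $\lim_{U_1}g=\lim_{U_2}g$, contradicting (6). This proves the claim.

Fix $y_0\in S$ and put $\beta=d(\cdot,y_0)$. By the claim, for each $z\in S$ there is a number $\alpha(z)$ such that

$$d(z,w)=\alpha(z)+\beta(w)\quad\text{for all but countably many }w\in S.\tag{7}$$

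Put $r=(\alpha+\beta)/2$ and $t=(\beta-\alpha)/2$. Let $N$ be the set of $z\in S$ for which $W_z=\{w\in S:t(w)\ge t(z)\}$ is countable. The set $t(N)\subseteq\mathbb R$ has a countable coinitial subset. Thus $N$ is covered by countably many of the countable sets $W_z$, and so $N$ is countable.

Using (7), we can now choose distinct $z_1,z_2,\ldots\in S\setminus N$ recursively, with $t(z_i)$ nondecreasing and
$$d(z_i,z_j)=\alpha(z_i)+\beta(z_j)=r(z_i)+r(z_j)+t(z_j)-t(z_i)\qquad(i<j).$$
This is a comb. The contradiction proves the first assertion of Theorem 2.

**Sharpness.** Give $[0,1]$ the uniformly discrete metric $d(x,y)=1+|x-y|$ for $x\ne y$. Suppose that $\operatorname{SNA}([0,1],d)$ contained $c_0(\omega_1)$. Lemma 4.1 would give pairs $x_\xi<y_\xi$, $\xi<\omega_1$, any two of which have defect zero.

For some $\varepsilon>0$, uncountably many indices satisfy $y_\xi-x_\xi>\varepsilon$. Two of them, $\xi$ and $\zeta$, satisfy $|x_\xi-x_\zeta|<\varepsilon$ and $|y_\xi-y_\zeta|<\varepsilon$. Then
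$$d(x_\xi,x_\zeta)+d(y_\xi,y_\zeta)<2+2\varepsilon<d(x_\xi,y_\xi)+d(x_\zeta,y_\zeta),$$
a contradiction. ∎

## 6. Proof of Theorem 3

If $M$ has a comb, apply Proposition 2.2 and the inclusion $\operatorname{SNA}(M)\subseteq\operatorname{PNA}(M)$. Otherwise take $(z_n)$ and $r_n=r(z_n)$ from Lemma 3.1.

For distinct $n,m,l$, the triangle inequality gives
$$0<\rho(z_m,z_l)\le2r_n+\rho(z_n,z_m)+\rho(z_n,z_l).$$
Letting $m,l\to\infty$ shows that $r_n\ge0$.

Also, $\liminf_m d(z_n,z_m)>0$ for each $n$. Indeed, if $z_m\to z_n$ along a subsequence, then $r_n=0$ and $r_m\to0$ along it. For $j\ne n$ we would get $\rho(z_j,z_n)=\lim_m\rho(z_j,z_m)=0$, which is false. Consequently

$$\frac{r_n+r_m}{d(z_n,z_m)}=1-\frac{\rho(z_n,z_m)}{d(z_n,z_m)}\xrightarrow[m\to\infty]{}1.\tag{8}$$

Since $\rho>0$, Lemma 2.1 applies with $t=0$. Partition $\mathbb N$ into infinite sets $N_k$, $k\in\mathbb N$, and let $n_k=\min N_k$. Define on all of $M$
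$$g_k=h_{z_{n_k}}-\sum_{m\in N_k\setminus\{n_k\}}h_{z_m}.$$
For $a\in c_0$ put $g_a=\sum_ka_k(g_k-g_k(0))$. By (1), the series converges pointwise and $\|g_a\|\le\|a\|_\infty$.

Choose $k$ with $|a_k|=\|a\|_\infty$. As $m\to\infty$ in $N_k$, (8) gives
$$\frac{|g_a(z_{n_k})-g_a(z_m)|}{d(z_{n_k},z_m)}=|a_k|\,\frac{r_{n_k}+r_m}{d(z_{n_k},z_m)}\longrightarrow\|a\|_\infty.$$
Thus $a\mapsto g_a$ is a linear isometry, and $g_a$ attains its norm pointwise at $z_{n_k}$. ∎
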